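\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}

\title[Nefness on extremal rational curves]{Fano manifolds whose tangent bundle is nef on extremal rational curves}
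\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Fano manifold whose tangent bundle is nef on every extremal rational curve is the product of a rational homogeneous manifold and copies of Ottaviani's sevenfold. The dimension and the Picard number are arbitrary. The case of Picard number one, due to Jiang and Li, is used as an input.
\end{abstract}

\maketitle

\section*{Introduction}
This paper grows out of the following conjecture.

\begin{conjecture}[Campana--Peternell \cite{CP1}]\label{CP}
If the tangent bundle of a Fano manifold $X$ is nef, then $X$ is rational homogeneous.
\end{conjecture}

Kanemitsu \cite{Ka1} established it for $n$-folds with $\rho_X>n-5$, and dimension six was settled in \cite{OA}. A recent preprint of Jiang and Li \cite{JL} proves it in all dimensions: a rationally connected manifold on which \emph{every} rational curve is free is homogeneous.

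Campana and Peternell also asked whether nefness can be tested on \emph{extremal} rational curves alone \cite[Problem~6.4]{CP2}. Kanemitsu \cite{Ka2} showed that it cannot. His counterexample is the projectivized Ottaviani bundle
\[
X_0=\{(x,y)\in\bQ^5\times\bQ^5 \mid x\cdot y=0\},
\]
where $\bQ^5$ is the quadric of square-zero complex octonions. It is a Fano sevenfold with two smooth $\bP^2$-fibrations, and $T_{X_0}$ is not nef. He also classified the Fano $n$-folds with $\rho_X>n-6$ whose successive elementary contractions are all smooth with homogeneous fibers. For arbitrary $\rho_X$, the case where all elementary contractions are smooth $\bP^1$-fibrations is solved in \cite{OSWW,OSW}. For manifolds with two projective bundle structures, see \cite{ORS,R}.

Our purpose is to show that $X_0$ is the only obstruction, in every dimension and for every Picard number.

\begin{theorem}\label{main}
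Let $X$ be a Fano manifold. Then $T_X$ is nef on every rational curve whose class lies in an extremal ray if and only if
\[
X\simeq G/P\times (X_0)^k
\]
for a rational homogeneous manifold $G/P$ (possibly a point) and an integer $k\ge0$.
\end{theorem}

Necessarily $k=0$ if $T_X$ is nef, or if $\rho_X>n-5$. Thus Theorem~\ref{main} contains the main theorems of \cite{Ka1,Ka2} and strengthens Conjecture~\ref{CP}. The bound $n-5$ is exactly where the exceptions begin.

In fact $X$ need not be assumed Fano, and $\rho_X$ families of curves suffice.

\begin{theorem}\label{general}
Let $X$ be a projective manifold such that $N_1(X)$ is spanned by the classes of unsplit families of rational curves all of whose members are free. Then $X\simeq G/P\times(X_0)^k$.
\end{theorem}

For $\rho_X=1$ this is \cite[Theorem~35.2]{JL}. Our proof depends on that theorem, which we do not reprove, and on no other result of \cite{JL}.

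Here is the plan. The families give $\rho_X$ fibrations of $X$ with homogeneous fibers. Following the strategy of \cite{OSW}, we try to dominate $X$ by manifolds with smaller and smaller fibers, until we reach a complete flag manifold. The main work is for $\rho_X=2$. In Section~\ref{slopes} we prove that the two slopes, in the sense of \cite{MOS,Ka1} but suitably normalized, satisfy $\tau_1\tau_2<1$. The proof is modeled on Chevalley's treatment of coinvariant algebras; a related trace estimate for a single family appears in \cite[\S3]{JL}. Section~\ref{refine} reduces the problem to a non-uniform projective bundle over a homogeneous base. Section~\ref{nonuniform} treats this case, in which $X_0$ appears. Section~\ref{final} deals with arbitrary Picard number.

\begin{convention}
A manifold is a connected smooth complex projective variety. Cohomology has complex coefficients, and $\bP(E)$ parametrizes quotient lines. We write $\LG(m)$ for the Lagrangian Grassmannian of dimension $m(m+1)/2$, and $\bS_m$ for the spinor variety of dimension $m(m-1)/2$. Root data are taken from Bourbaki's tables.
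\end{convention}

\section{Preliminaries}

\subsection{Families of free rational curves}
A \emph{beautiful family} is a proper irreducible component of the normalized space of rational curves, all of whose members are free. These are the families in Theorem~\ref{general}. Their evaluation morphisms are smooth.

\begin{theorem}[{\cite[Theorem~35.2]{JL}}]\label{JL}
A manifold of Picard number one with a beautiful family is rational homogeneous.
\end{theorem}

\begin{lemma}[{cf.\ \cite[\S36.1]{JL}}]\label{quot}
Given finitely many beautiful families on $X$, call two points equivalent if a chain of members joins them. Then the equivalence classes are the fibers of a smooth morphism onto a manifold.
\end{lemma}

\begin{proof}
Consider chains whose successive links lie in prescribed families and carry an initial and a terminal point. They are parametrized by a disjoint union of manifolds, on which both end point maps are smooth. Among all these manifolds choose $Z$ whose image $\Gamma\subset X\times X$ has maximal dimension. Appending a link can only enlarge the image, so it leaves it unchanged. Hence $\Gamma_x$ is the class of $x$. Its dimension is the numerical dimension on $Z_x$ of the pullback of an ample class, and so is independent of $x$.

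Let $x,x'$ be equivalent. A slice in a space of chains, transversal to the fibers of both end point maps, gives an isomorphism of germs $(X,x)\to(X,x')$ keeping every point in its class. So the classes are smooth. Take $z\in Z_x$ at which $Z_x\to\Gamma_x$ is a submersion. Along a local section through $z$ of the terminal point map, the relative tangent bundle of the initial point map surjects onto the tangent spaces of the classes. These spaces therefore form a subbundle of $T_X$ near one point of each class, hence everywhere.

The leaves of this foliation are rationally connected, hence simply connected. By Reeb stability they are the fibers of a proper submersion. Its base is projective, by fiber integration of a power of a Hodge form.
\end{proof}

\subsection{Admissible manifolds}

\begin{definition}
A \emph{homogeneous fibration} is a smooth morphism of manifolds whose fibers are rational homogeneous of Picard number one.

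A manifold $X$ is \emph{admissible} if it is equipped with homogeneous fibrations $f_i\colon X\to Y_i$ $(1\le i\le\rho_X)$, with fibers $F_i$, such that the classes of lines in the $F_i$ form a basis of $N_1(X)$. These lines are called \emph{$i$-lines}. The \emph{weight} of $X$ is $w(X)=\sum(\dim F_i-1)$.

We say that $X$ is \emph{refinable} if there is a surjection $X'\to X$ with connected fibers, where $X'$ is admissible and $w(X')<w(X)$.
\end{definition}

The $i$-lines form a beautiful family. By Lemma~\ref{quot}, an admissible manifold is chain connected by its lines, so it and its quotients are simply connected. For $i\ne j$ let $X\to B_{ij}$ be the quotient by $i$-lines and $j$-lines. Its fibers have Picard number two \cite[IV.3.13.3]{Ko} and are admissible.

\begin{theorem}[{\cite[Theorem~A.1]{OSW}}]\label{FT}
An admissible manifold of weight zero is a complete flag manifold.
\end{theorem}

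\begin{lemma}\label{triv}
Let $X$ be admissible.
\begin{enumerate}
\item A cohomology class of positive degree that is pulled back from every $Y_i$ is zero.
\item A principal bundle with reductive group that is trivial on all $i$-lines, for all $i$, is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_0$ be a point of $X$. Put $Z_{k+1}=Z_k\times_{Y_i}X$, mapped to $X$ by the second projection, with $i$ running cyclically through the indices. For large $k$ the map $Z_k\to X$ is onto. The class in (1) vanishes on every $Z_k$ by induction, so it is zero.

In (2) it suffices to treat vector bundles, because the quotient of $\mathrm{GL}_N$ by a reductive subgroup is affine. The bundle is trivial on the fibers of each $f_i$ by \cite[Proposition~1.2]{AW}, so it descends to each $Y_i$. It is then trivial on $Z_k$, hence numerically flat. As $\pi_1(X)$ and $H^1(\cO_X)$ vanish, it is trivial by \cite[Theorem~1.18]{DPS}.
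\end{proof}

\subsection{Lines and minimal sections}\label{types}
Let $F=G/P$ have Picard number one, with $G=\Aut^\circ(F)$. Let $\beta$ be the marked simple root, $\omega$ its fundamental weight, and $\kappa$ the coefficient of $\beta$ in $\omega$. Let $L_k$ be the adjoint simple factors of the Levi subgroup $L$. Let $\gamma_k$ be the node of $L_k$ adjacent to $\beta$, and put $m_k=-\langle\beta,\gamma_k^\vee\rangle$.

The manifold $C$ of lines through a point of $F$ is described in \cite{LM}. If $\beta$ is long, then $C=\prod C^k$, where $C^k=L_k/P_{\gamma_k}$ is irreducible Hermitian symmetric and is embedded by $\cO(m_k)$. We write $r_k$ for the index of $C^k$. If $\beta$ is short, there are three cases:
\begin{itemize}
\item $F$ is a symplectic Grassmannian, and $C=\bP(\cO(1)^{q}\oplus\cO(2))$ over a projective space;
\item $F=\mathsf F_4/P_3$, and $C$ is a non-trivial $\bQ^4$-bundle over $\bP^1$;
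\item $F=\mathsf F_4/P_4$, and $C$ is a hyperplane section of $\bS_5$.
\end{itemize}
In the first two cases, the lines of $C$ not contained in fibers do not cover $C$.

Let $f\colon X\to Y$ be a homogeneous fibration with fiber $F$ and simply connected base. It comes from a principal $G$-bundle on $Y$, and $X$ carries the induced $L_k$-bundles. Put $\alpha=-K_f/\operatorname{index}(F)$.

By Grothendieck's theorem, the pullback of the $G$-bundle by a map $\bP^1\to Y$ is given by a dominant coweight $\lambda$, called its \emph{type}. Sections have $\alpha$-degree at least $-\langle\omega,\lambda\rangle$, and those attaining the bound are called \emph{minimal}. They sweep out a product $S\times\bP^1$, where $S\subset F$ is the orbit of the base point under the centralizer of $\lambda$. If $\langle\beta,\lambda\rangle>0$, then $S$ is a point. Otherwise $S$ is homogeneous of Picard number one.

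Let $\nu_k\ge0$ be the value on $\lambda$ of the fundamental weight of $L_k$ at $\gamma_k$. It vanishes exactly when the $L_k$-bundle is trivial on the minimal sections. We have
\begin{equation}\label{nu}
\langle\omega,\lambda\rangle=\kappa\nu,\qquad \nu:=\langle\beta,\lambda\rangle+\sum m_k\nu_k .
\end{equation}
In a connected family of maps to $Y$, the type is constant modulo the coroots of $G$. In a connected family of minimal sections, it is constant modulo the coroots of $L$. In the latter case $\nu$ is constant, and each $\nu_k$ is constant modulo $\bZ$.

\section{The slopes of two fibrations}\label{slopes}
In Sections~\ref{slopes}--\ref{nonuniform}, $X$ is admissible and $\rho_X=2$; in particular it is Fano. Let $\{i,j\}=\{1,2\}$. Let $H_i$ be the nef rational class pulled back from $Y_i$ that has degree one on $j$-lines. Let $G_i$, $P_i$, $\omega_i$, $\alpha_i$ be the data attached to $f_i$.

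\begin{definition}
The \emph{slope} $\tau_i$ of $f_i$ is defined by $H_j=\alpha_i+\tau_iH_i$.
\end{definition}

Since $H_j$ is nef, every $j$-line is a minimal section for $f_i$. Its type $\lambda$ satisfies $\tau_i=\langle\omega_i,\lambda\rangle\ge0$. We call $f_i$ \emph{uniform} if all $j$-lines have the same type.

\begin{theorem}\label{ineq}
We have $\tau_1\tau_2<1$.
\end{theorem}

\begin{proof}
Let $A$ and $A_i$ be the even cohomology rings of $X$ and $Y_i$, graded by half the degree. Put $S_i=H^*(BG_i)$ and $R_i=H^*(BP_i)$. These are polynomial rings, $R_i$ is free over $S_i$, and $A=A_i\otimes_{S_i}R_i$. By Lemma~\ref{triv}, $A_1\cap A_2=\bC$.

\emph{Step 1: a common presentation.}
Let $T_i$ be the polynomial ring on a minimal set of generators of $A_i$. Write $A=R/I$ with $R=(R_1\otimes T_1)\otimes(R_2\otimes T_2)$. Each of the two factors surjects onto $A$. So $R$ is obtained from $R_i\otimes T_i$ by adjoining homogeneous variables lying in $I$. Adjoining them to $S_i\otimes T_i$ gives a polynomial subring $\Lambda_i$ with
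\[
R=\Lambda_i\otimes_{S_i}R_i,\qquad I=(I\cap\Lambda_i)R.
\]

Let $d_0$ be the largest degree of a variable of $R$, attained in $R_i\otimes T_i$ say. We claim that $I$ is not generated in degrees $\le d_0$. If $d_0$ is attained in $R_i$, then $\Lambda_i$ has a variable of larger degree, namely the top invariant of $G_i$. If it is attained in $T_i$, then a non-zero functional on the indecomposables of $A_i$ of degree $d_0$ gives a graded surjection $\Lambda_i\to\bC[z]$ that kills $I\cap\Lambda_i$ in degrees $\le d_0$. In both cases the relations of degree $\le d_0$ define a ring of positive dimension. This proves the claim.

\emph{Step 2: removing the last relation.}
Call a homogeneous ideal $J\subset R$ \emph{stable} if $J=(J\cap\Lambda_i)R$ for both $i$. If $J\subsetneq J'$ are stable, then an element $r$ of lowest degree in $J'/J$ lies in the images of both $\Lambda_i$. Hence $J+(r)$ is stable. In particular, as $A_1\cap A_2=\bC$, the only stable ideal strictly containing $I$ is $R$.

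Starting from $J_0=0$, we thus find minimal generators $r_1,\dots,r_m$ of $I$, of non-decreasing degrees, such that every $J_k=(r_1,\dots,r_k)$ is stable. The ideal $(J_{k-1}+I^2):r_k$ is stable by flatness. It is proper and contains $I$, so it equals $I$. Therefore $I/I^2$ is a free $A$-module, and the $r_k$ form a regular sequence by \cite{V}.

Put $R'=R/J_{m-1}$, $r=r_m$ and $d=\deg r$, so that $d>d_0$. The element $r$ is a non-zero-divisor of $R'$ lying in the images of both $\Lambda_i$. Let $\bar R=R'/(r-1)$. This is a non-zero finite algebra, and $\bar R=\bar\Lambda_i\otimes_{S_i}R_i$, where $\bar\Lambda_i$ is the image of $\Lambda_i$.

We have $\bar\Lambda_1\cap\bar\Lambda_2=\bC$. Indeed, a non-zero element of the intersection that is homogeneous modulo $d$ lifts to a homogeneous element of $R'$ not divisible by $r$. By freeness the lift lies in the images of both $\Lambda_i$. So it gives a non-zero element of $A_1\cap A_2$, and has degree zero.

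\emph{Step 3: averaging.}
Let $\Omega$ be the finite set $\Spec\bar R$. Give the functions on $\Omega$ the Hermitian product in which each point is weighted by the length of its local ring. As $d\ge2$, the degree one part of $R'$ is $H^2(X)$, so $H_i$ and $\alpha_i$ are functions on $\Omega$.

The trace of $\alpha_i$ over $S_i$ is zero, because $S_i$ has no elements of degree one. Hence $\alpha_i$ is orthogonal to $\bar\Lambda_i$, which contains $H_i$. It follows that $\|H_j\|^2=\|\alpha_i\|^2+\tau_i^2\|H_i\|^2$, and so
\[
(1-\tau_1^2\tau_2^2)\|H_1\|^2=\|\alpha_2\|^2+\tau_2^2\|\alpha_1\|^2 .
\]

Suppose that $\tau_1\tau_2\ge1$. Then $\alpha_1$ and $\alpha_2$ vanish on $\Omega$. A fiber of $\Omega\to\Spec\bar\Lambda_i$ is the fiber of $\Spec R_i\to\Spec S_i$ over the class of some $\xi$ in the Cartan subalgebra. The values of $\alpha_i$ on it are, up to sign, those of $\omega_i$ on the Weyl orbit of $\xi$. As $G_i$ is simple, $\xi=0$ and the fiber is one point.

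Every idempotent of $\bar R$ therefore lies in $\bar\Lambda_1\cap\bar\Lambda_2$, and $\Omega$ is one point. This point is fixed by the $d$-th roots of unity. All variables have degree less than $d$, so it is the origin. This contradicts $r=1$.
\end{proof}

\begin{corollary}\label{base}
If $\tau_1<1$, then $Y_1$ is rational homogeneous, and its lines are exactly the isomorphic images of the $2$-lines. A general $2$-line $\ell$ satisfies $H^1(T_{f_1}|_\ell)=0$. If $\tau_1=0$, then $X\simeq F_1\times Y_1$.
\end{corollary}

\begin{proof}
Over a map $u\colon\bP^1\to Y_1$ of $H_1$-degree $e$ and type $\lambda$, the minimal sections have $H_2$-degree $\tau_1e-\langle\omega_1,\lambda\rangle\in[0,\tau_1e]$.

Suppose that a $2$-line covers its image $k$ times. A minimal section over the normalized image then lies in a fiber of $f_2$ and has $H_1$-degree $1/k$. So $k=1$.

If $u$ is a deformation of the image of a $2$-line, then the above $H_2$-degree is an integer less than one. Hence it is zero, and $u$ lifts to a $2$-line. Thus the images of the $2$-lines fill a proper component of the space of rational curves. They are free, so Theorem~\ref{JL} applies. The component contains a Borel-fixed curve, so it is the family of lines.

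The vanishing follows from generic smoothness of the map between the two families. The last assertion follows from Lemma~\ref{triv} applied to $Y_1$.
\end{proof}

\section{Refinements}\label{refine}
Our aim in this section and the next is the following.

\begin{theorem}\label{rank2}
An admissible manifold of Picard number two is rational homogeneous, isomorphic to $X_0$, or refinable.
\end{theorem}

By Theorem~\ref{ineq} and Corollary~\ref{base}, we may assume that $0<\tau_1<1$ and $\tau_2>0$.

\begin{lemma}\label{ref}
Consider the types $\lambda$ of the $j$-lines with respect to $f_i$. Then $X$ is refinable in each of the following cases.
\begin{enumerate}
\item For some $k$, we have $\nu_k=0$ on all $j$-lines. This holds if $\nu<1$ and $\nu_k=0$ on one $j$-line.
\item The fibration $f_i$ is uniform and $\langle\beta,\lambda\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{triv}, the $L_k$-bundle is trivial on the fibers of $f_j$, so it descends to $Y_j$. Its complete flag bundle $X'\to X$ therefore has a fibration with fiber $F_j$. The fiber of $X'\to Y_i$ is the flag manifold of $G_i$ marked at $\beta$ and at all nodes of $L_k$. The nodes of $L_k$ give $\bP^1$-fibrations, and $\beta$ gives a fibration whose fiber is smaller than $F_i$. So $X'$ is admissible of smaller weight.

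(2) The minimal sections over the image of a $j$-line $\ell$ are $j$-lines. They give a morphism $S\times\ell\to X$ with $\dim S>0$. For a line $\ell'\subset S$, the curves $\ell'\times\{x\}$ are minimal sections for $f_j$ over one and the same curve. As $\tau_j>0$, this forces $\dim F_j\ge2$. By the product structure in \S\ref{types}, it also shows that the lines $\{s\}\times\ell$ all belong to the same $G_j$-orbit of lines.

Let $X'\to Y_j$ be the bundle of pointed $j$-lines belonging to the closed orbit. Its fiber is the flag manifold of $G_j$ marked at the node of $F_j$ and at its neighbors. That node gives a $\bP^1$-fibration. The neighbors give fibrations whose relative dimensions add up to less than $\dim F_j$.

Moving a pointed line among the minimal sections over its image in $Y_i$ partitions $X'$ into a smooth family of copies of $S$. They are the fibers of one more homogeneous fibration, which is not over $Y_j$. So $X'$ is admissible of smaller weight.
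\end{proof}

\begin{proposition}\label{reduction}
Either $X$ is homogeneous or refinable, or $f_1$ is a non-uniform projective bundle.
\end{proposition}

\begin{proof}
Suppose first that $G_1$ is not of type $\mathsf A$. A fundamental coweight has $\omega_1$-value less than one only in the following cases: a vector and a spin node of $\mathsf D_n$; the two spin nodes of $\mathsf D_4$ or $\mathsf D_5$; the nodes $1$ and $6$ of $\mathsf E_6$. All these values are at least $1/2$. Hence every type is minuscule and satisfies $\langle\beta,\lambda\rangle=0$. A minuscule coweight is determined by its class modulo coroots, so Lemma~\ref{ref}~(2) applies.

If $F_1=\Gr(i,m)$ with $2\le i\le m-2$, then $\kappa=i(m-i)/m\ge1$, so $\nu<1$. If both $\nu_k$ were positive, we would have $\tau_1\ge\kappa(1/i+1/(m-i))=1$. So Lemma~\ref{ref}~(1) applies.

Let $F_1=\bP^a$. As $Y_1$ is rational, we may write $X=\bP(E)$ with tautological class $H_2$. On every line, $E$ is nef of degree $\mu=(a+1)\tau_1\le a$. By Corollary~\ref{base}, on a general line it is $\cO^{a+1-\mu}\oplus\cO(1)^\mu$.

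Assume that $E$ is uniform. Lemma~\ref{ref}~(2) applies if $\mu<a$, and Lemma~\ref{ref}~(1) applies if $\mu=a\ge2$. If $a=1$, then each line has a unique lift. So the universal line of $Y_1$ maps onto $X$ with connected fibers, and $\Aut^\circ(Y_1)$ acts on $X$ by Blanchard's lemma. If the action were not transitive, a closed orbit would be a section of $f_1$. Then $E\simeq\cO\oplus\cO(1)$ and $f_2$ would be birational, which is absurd.
\end{proof}

\section{Non-uniform bundles}\label{nonuniform}
We complete the proof of Theorem~\ref{rank2}. Assume that $X=\bP(E)$ as above, that $E$ is not uniform, and that $X$ is not refinable. We must show that $X\simeq X_0$.

Put $s=a+1-\mu\ge1$. Non-uniformity means that $E$ has more than $s$ trivial summands on some lines, called \emph{jumping lines}. In particular $\mu\ge2$. From now on, the notation of \S\ref{types} refers to $F=F_2$ and to the types of $1$-lines. We put $p=\dim C$.

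\subsection{The lines through a point}
Fix a point $y$ on a jumping line. Let $V$ be the manifold of lines in $Y_1$ through $y$, and let $\psi$ be its hyperplane class. Then $V$ is in the list of \S\ref{types}, and $\dim V=p+\mu$ by adjunction.

Let $\pi\colon\Pi\to V$ be the universal line, and $H$ the pullback to $\Pi$ of the hyperplane class of $Y_1$. The section $\sigma$ contracted to $y$ has class $H-\psi$, and $K_\pi+\sigma=-H$. Put
\[
W=R^1\pi_*\big(E^*(-\sigma)\big)=\big(\pi_*E(-H)\big)^*.
\]
This bundle has rank $\mu$. The connecting map $E_y^*\otimes\cO_V\to W$ has kernel $H^0(E^*|_\ell)$ at a line $\ell$. Its degeneracy locus $D$ is the set of jumping lines through $y$, and has codimension at most $s+1$.

Let $Z\to\bP^a=f_1^{-1}(y)$ be the $C$-bundle of pointed $2$-lines. Write $T$ for its relative tangent bundle, and $h$ for the hyperplane class of $\bP^a$. A $2$-line is the same as a line $\ell$ with a surjection $E|_\ell\to\cO$. Hence $Z$ is the zero scheme of a section of $W\boxtimes\cO(1)$ on $V\times\bP^a$, and it is smooth of the expected dimension. The projection $\varphi\colon Z\to V$ embeds each copy of $C$. Its fibers are linear spaces, of dimension $s-1$ outside $D$. We have
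\begin{equation}\label{seq}
0\longrightarrow T\longrightarrow\varphi^*T_V\longrightarrow\varphi^*W(h)\longrightarrow0 .
\end{equation}

On $\Pi$ there is a resolution $0\to\pi^*W^*(\psi-H)\to\pi^*\pi_*E\to E\to0$. Restricting it to $\sigma$ determines $c(\pi_*E)$, and gives
\begin{equation}\label{cone}
c(E)=c\big(W^*(\psi)\big)\big/c\big(W^*(\psi-H)\big).
\end{equation}
On a section disjoint from $\sigma$ we have $H=\psi$. As $E$ has rank $s+\mu$,
\begin{equation}\label{vanish}
\Phi:=c\big(W^*(\psi)\big)\big/c(W^*)\quad\text{vanishes in degrees}\ \ge s+\mu+1 .
\end{equation}

Fix a linear space $S\simeq\bP^s$ in a fiber of $\varphi$.

\begin{lemma}\label{num}
\begin{enumerate}
\item A line in a fiber of $\varphi$ has $\langle\beta,\lambda\rangle=0$. Moreover $\mu=\sum_\delta\langle\delta,\lambda\rangle\langle\delta,\beta^\vee\rangle$, summed over the positive roots involving $\beta$. If $\beta$ is long, then $\mu=\sum r_k\nu_k$.
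\item The fibration $f_2$ is not uniform. If $\nu<1$, then all $\nu_k$ are positive.
\item We have $c_s(T|_S)\ne0$, and every non-trivial direct summand of $T|_S$ has rank at least $s$. Furthermore
\begin{equation}\label{key}
\mu(\tau_2-1)<s\le p .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Such a line gives a morphism $\bP^1\times\bP^1\to X$ whose rulings are $1$-lines and $2$-lines. So its minimal section is not unique. By \eqref{seq}, $T$ has degree $-\mu$ on it. Computing this degree by Riemann--Roch for $T_{f_2}$ on $\bP^1\times\bP^1$ gives the first formula. Computing it on each factor $C^k$ gives the second. Now (2) follows from Lemma~\ref{ref}.

By \eqref{seq} there is a resolution $0\to\cO(-1)^\mu\to\cO^{p+\mu}\to T^*|_S\to0$. So $c(T|_S)=(1+h)^{-\mu}$. For $s\ge2$ this resolves the graded module of sections, so every direct summand has a resolution of the same shape. This gives the bounds on ranks. The left inequality of \eqref{key} is Theorem~\ref{ineq}.
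\end{proof}

\begin{lemma}\label{coh}
\begin{enumerate}
\item The restriction $H^2(V)\to H^2(C)$ is injective, and $b_{2j}(V)=b_{2j}(C)$ for $j<s$. If $p=1$, then $b_4(V)=1$.
\item The lines in the fibers of $\varphi$ cover $\bP^a$, and $h^j\notin\varphi^*H^*(V)$ for $1\le j\le a$.
\item Suppose that $s\ge2$ or $\rho_C=1$. Then $H^4(V)\to H^4(C)$ is injective, unless $s=1$ and $p\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A class in the kernel pulls back to a multiple of $h$ that vanishes on $S$, so it is zero. Let $\widetilde D\subset\bP(W)$ be the base scheme of the linear system $E_y^*$. Every non-zero element of $E_y^*$ is a section of $W$ transversal to zero. Hence $\widetilde D$ is smooth of dimension $p+\mu-s-1\ge1$.

Over a point of corank $c$, the fibers of $Z$ and $\widetilde D$ are $\bP^{s+c-1}$ and $\bP^{c-1}$. The Poincar\'e polynomials, in a variable $q$ of degree two, therefore satisfy
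\[
(1+\dots+q^a)P_C=(1+\dots+q^{s-1})P_V+q^sP_{\widetilde D}.
\]
Both assertions on Betti numbers follow.

(2) The first claim is clear if $s\ge2$. If $s=1$, then $\varphi$ is birational and has an exceptional divisor. This divisor is not nef, so it dominates $\bP^a$. Consequently some $(j-1)$-dimensional family of contracted lines sweeps out a $j$-fold on which $h^j>0$. Classes from $V$ have degree zero on this $j$-fold.

(3) Here $\rho_V=\rho_C$. So a non-zero class in the kernel pulls back to $h(\varphi^*\eta+eh)$, with $\eta\in H^2(V)$ and $e\in\bC$.

Suppose that $e=0$. Restricting to surfaces ruled by contracted lines, we see that $\eta$ vanishes on all curves in $D$, and on all curves in $V$ if $s\ge2$. Thus $\eta=0$, a contradiction.

So $e\neq0$, and no fiber of $\varphi$ contains a plane. Then $s=1$, and every line in $D$ has splitting type $(2,1,\dots,1,0,0)$. Over $D$, the Harder--Narasimhan filtration of $E$ has quotients $\pi^*E_i(iH)$ for $i=2,1,0$. For a curve $B\subset D$ we have
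\begin{gather*}
e\deg E_0=-\eta\cdot B,\qquad \deg E_0+\deg E_1+\deg E_2=0,\\
-\deg W=2\deg E_2+\psi\cdot B+\deg E_1 .
\end{gather*}
These come from restriction to $\varphi^{-1}(B)=\bP(E_0|_B)$, from restriction to $\sigma$, and from the definition of $W$.

As $\rho_V=1$, it follows that $\deg E_2$ is a fixed multiple of $\psi\cdot B$. So the morphism from $D$ to the dual of $\bP^a$ given by the line $E_2\subset E_y$ is finite or locally constant. In the latter case all contracted lines lie in finitely many hyperplanes, contradicting (2). Hence $p+\mu-2\le\dim D\le a=\mu$.
\end{proof}

\begin{lemma}\label{index}
Suppose that $\beta$ is long, that $\rho_V=\rho_C$, and that $H^4(V)\to H^4(C)$ is injective. Let $\psi_k$ be the ample generator on $C^k$, viewed as a rational class on $V$. If $\ch_2(C^k)=e_k\psi_k^2$ for every $k$, then
\[
c_1(V)=\sum(r_k+2e_k\nu_k)\psi_k .
\]
\end{lemma}

\begin{proof}
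The summand $T_k$ of $T$ has $c_1(T_k)=r_k(\psi_k-\nu_kh)$. The characteristic class $\ch_2(T_k)-e_k(\psi_k-\nu_kh)^2$ vanishes on $C^k$. By Borel's presentation of $H^*(C^k)$, it is a characteristic class of the $L_k$-bundle, hence a multiple of $h^2$.

Taking $\ch_2$ in \eqref{seq}, we find that $h\big(c_1(W)-\sum2e_k\nu_k\psi_k\big)$ plus a multiple of $h^2$ comes from $V$. This class vanishes on $C$, so it is zero. Thus $c_1(W)=\sum2e_k\nu_k\psi_k$.
\end{proof}

\begin{lemma}\label{grass}
Let $1\le k<m$, with $k\le2$ or $m-k\ge2$. It is impossible that $V=\Gr(k,m+t)$ and that the copies of $C$ are the Grassmannians $\Gr(k,m)$ of $m$-dimensional subspaces.
\end{lemma}

\begin{proof}
Let $U$ be the tautological subbundle on $V$, and let $Q$ be the rank $t$ quotient of $\cO^{m+t}$ on $\bP^a$ defined by the subspaces. Then $\varphi^*W(h)\simeq U^*\otimes Q$, so $\ch Q(-h)$ comes from $V$. By Lemma~\ref{coh}~(2) it is constant. Hence $\ch W=t\ch U^*$, $\deg Q=t$ and $\mu=kt$.

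Let $k=1$. Then $V=\bP^{p+\mu}$, and $\psi=e\psi_0$ with $\psi_0=c_1(U^*)$ and $e\ge1$. The series $\big((1+(e-1)z)/(1-z)\big)^\mu$ has positive coefficients. By \eqref{cone} and $H^2=\psi H$, the class $c_j(E)$ is a positive multiple of $\psi_0^{j-1}H$. So it is non-zero for $j=s+\mu+1\le p+\mu+1$, which is absurd.

Let $k\ge2$ and $t=1$. Over every line of $\bP^a$, the $C$-bundle is the Grassmann bundle of $\cO^{m-1}\oplus\cO(-1)$. The subvarieties $\Gr(k,m)$ form a connected component of the Hilbert scheme of $V$, so the same holds over every point of $Y_1$. By \eqref{nu}, $f_2$ is uniform, a contradiction.

Let $k=2$ and $t\ge2$. As $U$ is trivial on $S$, the bundle $T|_S$ is a sum of $k$ copies of a bundle of rank $m-k$. So $s\le m-k$, and $s+\mu+1\le\dim V$. But $\Phi=c(U^*)^t\,c(\cO^{m+t}/U)^t$ is non-zero in every degree up to $\dim V$, by Pieri's formula. This contradicts \eqref{vanish}.

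Let $k\ge3$ and $t\ge2$. Then $\mu\ge6$, and again $s\le m-k$. Either $F$ is a spinor variety, with $m-k=2$ and $\tau_2=\mu/4$, or $F=\mathsf E_m/P_2$, with $m-k\le5$ and $\tau_2\ge\mu/3$. Both contradict \eqref{key}.
\end{proof}

\subsection{The case of an interior node}
Unless stated otherwise, $\lambda$ is now the type of a line in $S$.

\begin{proposition}
The root $\beta$ is an end node of its Dynkin diagram.
\end{proposition}

\begin{proof}
Assume the contrary.

\emph{Exceptional types.} By Lemma~\ref{num}~(2), either $\nu\ge1$ or all $\nu_k$ are positive. In type $\mathsf F_4$ this gives $\tau_2\ge5$, while $p\le5$, against \eqref{key}.

In type $\mathsf E$ we have $\kappa>3$, and $s\le\dim C^k<2r_k$ whenever $\nu_k>0$. If $\nu\ge1$, then $\mu(\tau_2-1)>2\sum r_k\nu_k>s$. If all $\nu_k$ are positive, then $\tau_2\ge3$. Also $s\le3$, since some $C^k$ has dimension at most three. Both cases contradict \eqref{key}.

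\emph{Types $\mathsf B$, $\mathsf C$, $\mathsf D$.} Here $F$ parametrizes isotropic $k$-planes with $k\ge2$, and $\kappa=k$. In the usual coordinates put
\[
u=\lambda_k=\lambda_{k+1}\in\tfrac12\bZ_{\ge0},\qquad t=\sum_{i\le k}(\lambda_i-u),\qquad q=p-k+1 .
\]
Then $\tau_2=t+ku$. The projection $C\to\bP^{k-1}$ makes $T|_S$ an extension of bundles of ranks $k-1$ and $q$. Their degrees on lines are $-t$ and $-qu$, the latter replaced by $-(q+2)u$ in type $\mathsf C$. If one of these degrees vanishes, the corresponding bundle is trivial on lines, hence trivial. So $\mu\ge t+qu$. Moreover $s\le k-1$ if $u=0$, and $s\le q$ if $t=0$.

If $u=0$, then \eqref{key} gives $t(t-1)<k-1$, so $\nu=t/k<1$ while some $\nu_i$ vanishes. If $u=1/2$ and $t\le1$, then $\lambda$ is the only dominant coweight in its class modulo the coroots of $L$, so $f_2$ is uniform. Both contradict Lemma~\ref{num}~(2). In the remaining cases,
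\[
\mu(\tau_2-1)\ge
\begin{cases}
(2+q/2)(1+k/2)>p & (u=1/2,\ t\ge2),\\
(1+q)k>p & (u\ge1,\ t\ge1),\\
q\ge s & (u\ge1,\ t=0),
\end{cases}
\]
against \eqref{key}.

\emph{Type $\mathsf A$.} Let $F=\Gr(i,m)$ with $2\le i\le m-i$, so that $C^1=\bP^{i-1}$ and $C^2=\bP^{m-i-1}$. For a line contracted by $\varphi$ put $t=i\nu_1$ and $t'=(m-i)\nu_2$. Then
\[
\mu=t+t',\qquad \tau_2=\big(t(m-i)+t'i\big)/m .
\]

Suppose that $\rho_V=1$. Then $s=1$, and the birational morphism $\varphi$ contracts lines with two different values of $(t,t')$. This forces $m=2i$. It also forces $\mu\ge i$, since $t$ is constant modulo $i$. Now \eqref{key} gives $\mu=i=2$. So $C$ is a smooth quadric surface in $V=\bP^4$ or $\bQ^4$, and $c(W)$ is $(1+\psi)(1+2\psi)$ or $(1+\psi)^2$. Then $\Phi$ is $(1-2\psi)^{-1}$ or $(1-\psi)^{-2}$, contradicting \eqref{vanish} in degree four.

Hence $\rho_V=2$. As $V$ is covered by lines in two independent classes, it is a product $V^1\times V^2$ with $C^k\subset V^k$. By \eqref{seq}, $t$ and $t'$ are the two codimensions. In particular they take the same values on all $1$-lines with $\langle\beta,\lambda\rangle=0$.

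Suppose that $tt'=0$, and let $k$ be the index with $\nu_k>0$. Then $r_k\nu(\kappa\nu-1)<s<r_k$, so $\nu<2$. The other coefficient $\nu_{3-k}$ is an integer on every $1$-line. By \eqref{nu}, it vanishes also when $\langle\beta,\lambda\rangle>0$. So $X$ is refinable, a contradiction.

Suppose that $t=1$. Then $C^1$ is a divisor of degree one in $V^1$, so $V^1=\bP^i$. As $y$ varies, the hyperplanes $C^1\subset V^1$ define a morphism from $X$ to a $\bP^i$-bundle over $Y_1$, linear on the fibers. Its differential makes $T_{f_1}|_F$ a subbundle of a twist of the tautological bundle of rank $i$, or of its dual. The Chern polynomial of the tautological bundle does not factor, since $H^*(F)$ agrees with $\bC[c_1,\dots,c_i]$ in degrees $\le i$. So the subbundle is everything, and $E$ is uniform, a contradiction.

Finally let $t\ge2$ and $t'\ge1$. Then $\tau_2\ge3/2$ and $\mu\ge3$, so $s\ge2$. Lemma~\ref{index} applies with $2e_k=r_k$, and shows that both $V^k$ are projective spaces. Let $N_k$ be the summand of $\varphi^*W(h)$ given by $C^k\subset V^k$. The bundle $N_k(-\psi_k-h)$ comes from $\bP^a$. It also comes from $V$, being a direct summand of a pullback. By Lemma~\ref{coh}~(2), $\ch W=te^{\psi_1}+t'e^{\psi_2}$. So
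\[
\Phi=(1+\psi_2)^t(1+\psi_1)^{t'}(1-\psi_1)^{-t}(1-\psi_2)^{-t'}
\]
is non-zero in every degree up to $p+\mu$. As $s\le i-1<p$, this contradicts \eqref{vanish}.
\end{proof}

\subsection{The case of an end node}

\begin{proof}[End of the proof of Theorem~\ref{rank2}]
If $F=\mathsf F_4/P_4$, then $\tau_2$ is an integer, and Lemma~\ref{num}~(1) gives $\mu=5\tau_2$. As $p=9$, \eqref{key} forces $\tau_2=1$. Then every type is the highest coroot, so $f_2$ is uniform, a contradiction.

Hence $C$ is irreducible Hermitian symmetric, say of index $r$, and $\rho_V=1$. We distinguish three cases.

\emph{Case 1: $H^4(V)\to H^4(C)$ is injective and $b_4(V)=2$.}
Both $V$ and $C$ are Grassmannians other than projective spaces, and $C$ lies in no linear subspace of $V$. Write $V=\Gr(k,\Lambda)$. By \cite[Theorem~1]{PT}, each copy of $C$ has the form $\{U\mid\Lambda'\subset U\subset\Lambda''\}$. Let $Q=\Lambda/\Lambda''$ and $Q'=\Lambda'^*$ be the resulting bundles on $\bP^a$, of ranks $t$ and $t'$. In $K$-theory,
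\[
\varphi^*W(h)=U^*\otimes Q+Q'\otimes(\Lambda/U)-Q'\otimes Q .
\]
The coefficient of $\psi h$ in $\ch_2(\varphi^*W)$ vanishes by injectivity. This gives $\deg Q+\deg Q'=t+t'$. On a line in $S$, both $Q$ and $Q'$ are quotients of $\cO(1)^\mu$. Hence $\deg Q=t$ and $\deg Q'=t'$. The coefficient of $h$ in $c_1(\varphi^*W)$ is then $-tt'$, so $tt'=0$. Up to duality, this is the situation excluded by Lemma~\ref{grass}.

\emph{Case 2: $H^4(V)\to H^4(C)$ is injective and $b_4(V)=1$.}
By \S\ref{types}, the pair $(\dim V,\operatorname{index}V)$ is one of
\begin{equation}\label{list}
\begin{gathered}
(N,N+1),\quad (N,N),\quad \big(\tfrac{m(m+1)}2,m+1\big),\quad \big(\tfrac{m(m-1)}2,2m-2\big),\\
(9,7),\quad(16,12),\quad(27,18).
\end{gathered}
\end{equation}
By \eqref{seq}, $\ch_2(C)$ comes from $V$. So it is $e$ times the square of the generator, for some $e$, and Lemma~\ref{index} applies.

If $C=\bP^p$, then a line of $C$ has anticanonical degree $\dim V+1$ in $V$, and $\psi$-degree at most two. By \eqref{list}, $V$ is a projective space and $C$ is linear. This contradicts Lemma~\ref{grass}.

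Otherwise $C$ appears in the table below, and $V$ has dimension $p+r\nu$ and index $r+2e\nu$. For these $C$, the types with $\nu<1$ are minuscule for $L$, and would make $f_2$ uniform. So $\nu\ge1$, and $r\nu(\kappa\nu-1)<p$ by \eqref{key}. The denominator of $\nu$ divides $4$ for $\bS_5$ and $\bS_7$, divides $3$ for $\mathsf E_6/P_1$, and divides $2$ otherwise. This leaves the values in the last column.
\[
\begin{array}{|c|cccc|c|}
\hline
C&p&r&2e&\kappa&(\dim V,\operatorname{index}V)\\
\hline
\bQ^p&p&p&p-2&1&(2p,2p-2),\ (5p/2,5p/2-3)\\
\Gr(3,6)&9&6&2&2&(15,8)\\
\LG(3)&6&4&1&2&(10,5)\\
\bS_5&10&8&4&4/3&(18,12),\ (20,13)\\
\bS_6&15&10&4&2&(25,14)\\
\bS_7&21&12&4&4&\text{none}\\
\mathsf E_6/P_1&16&12&6&3/2&(28,18)\\
\mathsf E_7/P_7&27&18&8&2&(45,26)\\
\hline
\end{array}
\]
Comparison with \eqref{list} leaves three pairs $(C,V)$.

For $(\LG(3),\LG(4))$, \eqref{key} gives $s\ge5$. But $b_8(C)=1$ and $b_8(V)=2$, contradicting Lemma~\ref{coh}~(1).

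For $(\bQ^5,\bS_5)$, recall that $\bS_5\subset\bP^{15}$ contains no $\bP^5$. The secants through a point outside $\bS_5$ fill a $\bP^7$ that meets $\bS_5$ in a smooth $\bQ^6$ \cite[\S4]{ESB}. So each copy of $C$ is a smooth hyperplane section of a unique such $\bQ^6$. Taking the pole of the hyperplane gives a non-constant morphism $\bP^a\to\bP^{15}\setminus\bS_5$. This is impossible, as $a\ge5$.

For $(\bQ^3,\LG(3))$, note that $V$ is cut out by quadrics and contains no plane. So $C$ is the intersection of $V$ with its span. Two general points $U,U'\in C$ are not collinear but have common neighbors, so they meet in a line $v\subset\bC^6$. Every common neighbor contains $v$. The common neighbors in $C$, together with $U$ and $U'$, span $C$. Thus $C=\{U\mid v\subset U\}$.

Its normal bundle in the family is $U^*\otimes v^*$. By \eqref{seq}, the map $v\colon\bP^a\to\bP^5$ is linear and $W\simeq U^*$. The fibers of $\varphi$ thus have dimension at most two, so $s+\mu+1\le6$. But, with $c_i=c_i(U^*)$, the degree six part of $\Phi$ is $(c_1c_2-c_3)c_3=1$. This contradicts \eqref{vanish}.

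\emph{Case 3: $H^4(V)\to H^4(C)$ is not injective.}
Then $s=1$ and $C=\bP^p$ with $p\le2$. If $F$ is $\bQ^3$, $\LG(3)$ or $\mathsf G_2/P_2$, then $\tau_2\ge\mu$, against \eqref{key}. So $F=\bP^{p+1}$ and $\tau_2=\mu/(p+2)$. Now \eqref{key} gives $a=\mu\le p+2$.

If $p=2$, then $b_4(V)=2$, so $C$ is a plane in $\Gr(2,4)$ or $\Gr(2,5)$. Lemma~\ref{grass} excludes all cases but the planes $\{\Lambda'\subset U\subset\Lambda''\}$ in $\Gr(2,5)$ with $\dim\Lambda'=1$ and $\dim\Lambda''=4$. Here $a=4$. Let $-d'$ and $-d''$ be the degrees of $\Lambda'$ and $\Lambda''$ on $\bP^4$, so that $d',d''\ge0$ are not both zero. Then the rank three bundle $\Lambda''/\Lambda'$ has $c_4=(d'^5+d''^5)/(d'+d'')\ne0$, which is absurd.

So $p=1$. By Lemmas~\ref{coh}~(1) and \ref{grass}, $V=\bQ^3$. Then $Y_1=\bQ^5$, $a=2$ and $\tau_1=\tau_2=2/3$. By Corollary~\ref{base}, $X$ is a Fano sevenfold of Picard number two with two smooth $\bP^2$-fibrations over homogeneous bases. By \cite[Theorem~2.6]{Ka2}, such a manifold is isomorphic to $X_0$.
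\end{proof}

\section{Manifolds with arbitrary Picard number}\label{final}

\begin{theorem}\label{adm}
Every admissible manifold is of the form $G/P\times(X_0)^k$.
\end{theorem}

\begin{proof}
We use lexicographic induction on $(w(X),\rho_X)$. The image of a contraction of $G/P\times(X_0)^k$ is again of this form. So we are done whenever $X$ is refinable. By Theorems~\ref{FT} and \ref{rank2}, we may assume that $w(X)>0$ and $\rho_X\ge3$.

By induction, each fiber of $X\to B_{ij}$ is homogeneous or isomorphic to $X_0$. Homogeneous manifolds are locally rigid, and no homogeneous sevenfold of Picard number two has two $\bP^2$-fibrations. So all fibers are isomorphic to one manifold $Z_{ij}$. By the Fischer--Grauert theorem, $X\to B_{ij}$ is a fiber bundle. Its group is $\Aut^\circ(Z_{ij})$, as the base is simply connected.

\emph{Case 1: some $Z_{ij}$, say $Z_{12}$, is isomorphic to $X_0$.}
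The group $\Aut^\circ(X_0)$ lies between $\mathsf G_2$ and $\mathrm{SO}_7$. It equals $\mathsf G_2$, because $\mathrm{SO}_7$ preserves no sevenfold in $\bQ^5\times\bQ^5$. Put $B=B_{12}$, and let $Q\to B$ be the associated $\bQ^5$-bundle. Then $X\subset Q\times_BQ$, the maps $f_1,f_2$ are the projections, and $X$ contains the diagonal. With $\eta=-K_{Q/B}/5$, we have $-K_{f_1}=3f_2^*\eta-2f_1^*\eta$.

Let $j\ge3$, and let $M$ be the pullback of an ample class on $Y_j$. Modulo classes from $B$, it is a positive combination of $f_1^*\eta$ and $f_2^*\eta$. Let $\ell=(q_1,q_2)$ be a $j$-line. Then $0=M\cdot\ell$ is a convex combination, with positive weights, of the $M$-degrees of the diagonal curves $(q_1,q_1)$ and $(q_2,q_2)$. As $M$ is nef, both degrees vanish. Hence $\eta\cdot q_1=\eta\cdot q_2$, and $q_1$ is a minimal section of $Q\to B$.

The manifold $f_1(Z_{1j})$ is chain connected by such curves $q_1$. So the diagonal over it lies in one fiber of $f_j$. Therefore $\dim Z_{1j}\le\dim F_1+\dim F_j$. Among homogeneous manifolds and $X_0$, only the product $F_1\times F_j$ has this property. Thus $K_{f_1}\cdot\ell=0$, which gives $\eta\cdot q_1=0$. So the $\mathsf G_2$-bundle has type zero over $\ell$.

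By Lemma~\ref{triv}, this bundle is trivial on $X$, hence on $B$. So $X\simeq X_0\times B$. The $j$-lines with $j\ge3$ lie in the slices $\{x\}\times B$. Hence $B$ is admissible, and induction applies.

\emph{Case 2: all $Z_{ij}$ are homogeneous.}
Choose $j$ with $\dim F_j\ge2$. Call $i\ne j$ a \emph{neighbor} if $Z_{ij}$ is not $F_i\times F_j$. For a neighbor $i$, the group $G^{(i)}=\Aut^\circ(Z_{ij})$ is simple, and the fibers of $Y_j\to B_{ij}$ have the form $G^{(i)}/P^{(i)}$. The image $H^{(i)}$ of $P^{(i)}$ in $G_j$ is semisimple and transitive on $F_j$. The $G_j$-bundle on $Y_j$ reduces to $H^{(i)}$.

If all $H^{(i)}$ equal $G_j$, put $H=G_j$. Otherwise let $H$ be one of the proper subgroups $H^{(i)}$, with its reduction. Let $X'\to Y_j$ be the complete flag bundle of the $H$-bundle. It maps onto $X$ with connected fibers.

We claim that the fibers of $X'\to B_{ij}$ are homogeneous for every $i\neq j$. Embed the affine variety $G_j/H$ in a $G_j$-module. The reduction is then a section of a vector bundle on $Y_j$. If $i$ is not a neighbor, this bundle is trivial on the fibers of $Y_j\to B_{ij}$. The section is constant there, and the claim follows.

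If $i$ is a neighbor, the restriction of the bundle to $G^{(i)}/P^{(i)}$ is a sum of irreducible homogeneous bundles with $c_1=0$. By the Borel--Weil theorem, all its sections are invariant. So $H^{(i)}\subset H$ after conjugation, compatibly with the reductions. By Onishchik's classification \cite{On}, proper connected transitive subgroups of $G_j$ occur only for the pairs $\mathsf C_m\subset\mathsf A_{2m-1}$, $\mathsf B_{m-1}\subset\mathsf D_m$ and $\mathsf G_2\subset\mathsf B_3$. Hence $H^{(i)}=H$, and $G^{(i)}$ is transitive on the fiber. This proves the claim.

For each $i\ne j$, contract the node of $P^{(i)}$ in these fibers, or the factor $F_i$ if $i$ is not a neighbor. This gives a homogeneous fibration of $X'$ whose fibers embed in those of $f_i$. Together with the $\bP^1$-fibrations of $X'$ over $Y_j$, these make $X'$ admissible, with $w(X')\le w(X)-(\dim F_j-1)$. So $X$ is refinable.
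\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Choose beautiful families $M_i$ whose classes form a basis of $N_1(X)$. By Lemma~\ref{quot}, $X$ is rationally connected. Let $f_i\colon X\to Y_i$ be the quotient by $M_i$ alone. The morphism $M_i\to Y_i$ is smooth and proper, and $Y_i$ is simply connected, so its fibers are connected.

Thus every fiber of $f_i$ is chain connected by a single beautiful family. It has Picard number one \cite[IV.3.13.3]{Ko}, and is homogeneous by Theorem~\ref{JL}. Hence $X$ is admissible, and Theorem~\ref{adm} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The rational curves of least degree in an extremal ray move in unsplit families. If $T_X$ is nef on extremal rational curves, these families are beautiful, and they span $N_1(X)$ by the cone theorem. So Theorem~\ref{general} applies.

Conversely, an extremal curve on $G/P\times(X_0)^k$ lies in a homogeneous fiber with trivial normal bundle. So the tangent bundle is nef on it.
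\end{proof}

\end{document}
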